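\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bfseries\boldmath #1}\par\nobreak\smallskip\noindent}
\newenvironment{stm}[1]{\par\medskip\noindent{\bfseries #1}\ \slshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\slshape Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\large\scshape Quadratic forms, minimum weight subcodes\\
and generalized Hamming weights of trace codes.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{Introduction.}
A linear space of Artin-Schreier curves, each with many rational points, has a
fibre product with many rational points. In coding theory the best such spaces
appear as \emph{minimum weight subcodes} of trace codes, that is, subcodes whose
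non-zero words all have minimum weight. One such subcode of dimension $r$
determines the first $r$ generalized Hamming weights of the code.

Let $q=2^m$ and $0<h<m/2$. We study the binary code $\C_h$ with words
$(\Tr(xR(x)))_{x\in\F_q^*}$, where $R=\sum_{i=0}^h a_ix^{2^i}$ has coefficients
in $\F_q$. We put $M=\lceil m/2\rceil-h$ and write $\mu(m,h)$ for the largest
dimension of a minimum weight subcode of $\C_h$. The main theorem of van der Geer
and van der Vlugt in [G-V1] (Theorem (3.6) with Corollary (3.8)) gives
\begin{equation}\label{old}
\mu(m,h)\ge m-M(M+1)/2\qquad\text{for odd } m.
\end{equation}
This says nothing unless $h$ lies within about $\sqrt{2m}$ of $m/2$.

For $h=1$ the second generalized Hamming weight was found in [C] and [G-V3].
Further exact values, under divisibility conditions on $m$, are in [G-V2] and
[D-S-V], and general lower bounds are in [S-V] and [G-\"O]. Quotients of the
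Hermitian curve [G-S-X] give in substance $\mu(m,h)\ge h$ for even $m$. Their
counterparts for odd $m$ are quotients of the Suzuki curve, studied in [G-K-T]
and [B-M-X-Y]. Recently Ito, Takeuchi and Tsushima [I-T-T] described all the
individual maximal curves $y^2+y=xR(x)$. To our knowledge, the constructions in
the literature which give subcodes of unbounded dimension need either a suitable
subfield of $\F_q$ or a value of $h$ close to $m/2$.

We remove both restrictions. Our first result, Theorem (6.1), is that
\begin{equation}\label{A}
\mu(m,h)\ge r\qquad\text{for \emph{every} $h$, as soon as } m\ge 20\,r^42^r .
\end{equation}
For each $r$ this determines the $r$-th generalized Hamming weight of all but
finitely many of the codes $\C_h$. The condition $m\ge(h+3)2^r$ also suffices,
which applies in particular to the duals of the $2$- and $3$-error correcting
BCH codes. Our second result, Theorem (5.5), is that for every $\varepsilon>0$
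there is an explicit $\delta>0$ with
\begin{equation}\label{B}
\mu(m,h)\ge\delta m\qquad\text{whenever } h\ge\varepsilon m .
\end{equation}
The new case is that of odd $m$. Since $\mu(m,h)<m$, the order of magnitude in
\eqref{B} is best possible. We do not determine $\mu(m,h)$ exactly; see Remark
(6.5).

Section 1 fixes the notation and Section 2 contains three lemmas on quadratic
forms. In Sections 3, 4 and 5 we give three different constructions, for small,
intermediate and large $h$. In Section 6 we combine them and draw the
consequences for generalized Hamming weights and for curves.

\sect{\S1. Minimum weight subcodes and fibre products.}
Linear algebra is over $\F_2$ unless we say otherwise. We denote by $\Tr$ the
trace from $\F_q$ to $\F_2$ and put $\psi(x)=(-1)^{\Tr(x)}$. For a subspace
$A\subset\F_q$ we write $A^\perp$ for its orthogonal space with respect to
$\Tr(xy)$. Exponents $2^{-i}$ refer to the inverse of the Frobenius map.

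A \emph{quadratic form} on a space $V$ is a function $Q:V\to\F_2$ whose
\emph{polar form} $Q(x+y)+Q(x)+Q(y)$ is bilinear. The polar form is alternating.
By the \emph{rank} and the \emph{radical} of $Q$ we always mean those of its
polar form, so the rank is even. We put $S(Q)=\sum_{x\in V}(-1)^{Q(x)}$. Squaring
shows that $S(Q)=0$ unless $Q$ vanishes on its radical, and in that case
\begin{equation}\label{rank}
|S(Q)|=2^{\dim V-\operatorname{rk}(Q)/2}.
\end{equation}

We identify a word of $\C_h$ with the quadratic form $Q=\Tr(xR(x))$ on $\F_q$.
Its weight is $(q-S(Q))/2$. The code contains all linear forms and all forms
$\Tr(ax^{2^i+2^j})$ with $|i-j|\le h$. If $R$ has degree $1$, then $Q$ is a
non-zero linear form and $S(Q)=0$. If $R$ has degree $2^j\ge2$, then the radical
consists of the zeros in $\F_q$ of $\sum_{i=1}^j(a_ix^{2^i}+(a_ix)^{2^{-i}})$.
It therefore has dimension at most $2j$, and
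\begin{equation}\label{minrank}
\operatorname{rk}(Q)\ge 2(\lceil m/2\rceil-j)\ge 2M .
\end{equation}
Hence $Q$ determines $R$, and every non-zero word satisfies $S(Q)\le2^{m-M}$.

We call a word \emph{extremal} if $S(Q)=2^{m-M}$. This forces $\deg R=2^h$.
Extremal words exist; this is classical and also follows from (4.2) and (5.2)
below. So they are the words of minimum weight. The zero word is not extremal.
Thus, to prove $\mu(m,h)\ge r$, it is enough to give a linear map from an
$r$-dimensional space to $\C_h$ which takes non-zero vectors to extremal words.

The \emph{$r$-th generalized Hamming weight} $d_r(\C_h)$ is the smallest size of
the support of an $r$-dimensional subcode. The following is known from
[G-V1, \S1] and [G-V2].

\begin{stm}{(1.1) Proposition.}
If $1\le r\le\mu(m,h)$, then
\begin{equation}\label{ghw}
d_r(\C_h)=(2^r-1)(2^M-1)\,2^{m-M-r},
\end{equation}
and there is a curve over $\F_q$ of genus $(2^r-1)2^{h-1}$ with
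$q+1+(2^r-1)2^{m-M}$ rational points. In particular $\mu(m,h)\le m-M$.
\end{stm}
\begin{pf}
The support of an $r$-dimensional subcode has size $2^{1-r}$ times the sum of the
weights of its words. This gives \eqref{ghw}, and the last assertion follows
because $d_r$ is an integer. An extremal word $Q$ defines a curve $y^2+y=xR(x)$
of genus $2^{h-1}$ with $q+1+S(Q)$ points. Take the normalized fibre product of
the curves of a basis of the subcode. By [G-V2] its genus and its trace of
Frobenius are the sums of those of the $2^r-1$ curves of the non-zero words.
\end{pf}

\sect{\S2. Quadratic forms and character sums.}
We need three elementary tools. The first describes the effect of adding a linear
form.

\begin{stm}{(2.1) Lemma.}
Let $Q$ be a quadratic form on $\F_q$ with polar form $B$, and suppose that $Q$
vanishes on its radical $W$. For $b\in W^\perp$ choose $z$ with $B(x,z)=\Tr(bx)$
for all $x$, and put $Q^\vee(b)=Q(z)$. Then $Q^\vee$ is a quadratic form on
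$W^\perp$ with polar form $(b,b')\mapsto\Tr(zb')$, and
\[
S(Q+\Tr(bx))=(-1)^{Q^\vee(b)}S(Q).
\]
\end{stm}
\begin{pf}
The map $b\mapsto z$ is an isomorphism $W^\perp\to\F_q/W$, and
$Q(x)+\Tr(bx)=Q(x+z)+Q(z)$.
\end{pf}

\begin{stm}{(2.2) Lemma.}
Let $Q_1,\dots,Q_N$ be quadratic forms on $V$.

\noindent i) If they have no common zero other than $0$, then $\dim V\le2N$.

\noindent ii) They vanish on a common subspace $K$ with
$\dim V\le(N+1)\dim K+2N$.

\noindent iii) If every non-empty sum of the $Q_i$ has rank at least $2N$, then
$(Q_1,\dots,Q_N):V\to\F_2^N$ is surjective.
\end{stm}
\begin{pf}
Part i) is the Chevalley-Warning theorem [L-N, Ch.~6]. For ii) take $K$ maximal.
The vectors orthogonal to $K$ for all $N$ polar forms make up a space of
codimension at most $N\dim K$, and i) applies to a complement of $K$ in this
space. In iii) each non-empty sum $Q$ has $|S(Q)|\le2^{-N}\#V$. So every fibre has
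at least $2^{-N}\#V\,(1-(2^N-1)2^{-N})>0$ elements.
\end{pf}

\begin{stm}{(2.3) Lemma.}
For a subspace $A\subset\F_q$ of dimension $k$ there is a linearized polynomial
$F_A$ of degree $2^k$ over $\F_q$ with $F_A(\F_q)=A^\perp$. Every complex function
$f$ on $\F_q$ satisfies
\[
\sum_{x\in\F_q}f(F_A(x))=2^k\sum_{x\in A^\perp}f(x)
=\sum_{\alpha\in A}\sum_{x\in\F_q}f(x)\psi(\alpha x).
\]
\end{stm}
\begin{pf}
Write $g(x)=\prod_{\alpha\in A}(x+\alpha)=\sum_{i=0}^kg_ix^{2^i}$ and put
$F_A=\sum_i g_i^{2^{-i}}x^{2^{k-i}}$. Then $\Tr(yF_A(x))=\Tr(g(y)x^{2^k})$, so that
$F_A(\F_q)^\perp=A$. The formula follows from orthogonality of characters.
\end{pf}

\sect{\S3. The construction of minimum weight subcodes for small $h$.}
In this section $m$ may be even or odd. We begin with the code
$\C_1=\{\Tr(ax^3+bx)\}$, where we build a subcode one generator at a time.

\begin{stm}{(3.1) Proposition.}
If $m\ge2^{r+2}$, then $\mu(m,1)\ge r$.
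\end{stm}
\begin{pf}
By induction on $r$ we have a minimum weight subcode $\D$ of dimension
$r-1\ge0$. Put $J=2^{r-1}$, so that $m\ge8J$, and let $\Tr(a_jx^3+b_jx)$,
$1\le j\le J$, be all the words of $\D$. The $a_j$ are distinct, since a linear
form is not extremal. We shall find a word $\Tr(ax^3+bx)$ whose coset modulo $\D$
consists of extremal words.

\smallskip
\emph{The choice of $a$.} Put $\kappa=\F_4\cap\F_q$. We claim that there is an $a$
such that $a+a_j=c_j^{-3}$ with $c_j\in\F_q^*$ for all $j$, where
\begin{equation}\label{ind}
\text{the $c_j$ are independent over $\kappa$ and the $c_j^3$ are independent
over $\F_2$.}
\end{equation}
At least $3^{-J}q-J\sqrt q$ values of $a$ make all $a+a_j$ non-zero cubes. This is
trivial for odd $m$. For even $m$ let $\chi$ be a cubic character and expand
$3^{-J}\sum_a\prod_j(1+\chi(a+a_j)+\chi^2(a+a_j))$. Each non-trivial character sum
has absolute value at most $(J-1)\sqrt q$ by Weil's bound [L-N, Thm.~5.41], and
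the values $a=a_j$ contribute at most $J$.

A non-empty sum of the functions $1/(a+a_j)$ has fewer than $J$ zeros in $\F_q$.
Next consider the Kummer covering of the $a$-line of degree $3^J$ given by the
equations $c_j^{-3}=a+a_j$. On it $c_j$ is a function of degree $3^{J-1}$ with
poles only above $a_j$. So a non-trivial $\kappa$-linear combination of the $c_j$
is non-constant and has at most $J3^{J-1}$ zeros. Thus \eqref{ind} excludes at most
$2^JJ+4^JJ3^{J-1}\le12^JJ$ values of $a$. Since $\sqrt q\ge16^J$, we have
$J\sqrt q+12^JJ<2J\sqrt q<3^{-J}q$, and the claim follows.

\smallskip
\emph{The choice of $b$.} The form $\Tr(c_j^{-3}x^3+b_jx)$ has radical
$c_j\kappa$ and is linear on it. The sum $W=\sum_jc_j\kappa$ is direct. Hence there
is a $b_0$ such that every $Q_j=\Tr(c_j^{-3}x^3+(b_0+b_j)x)$ vanishes on its own
radical. By \eqref{rank} we have $S(Q_j)=\pm2^{m-M}$. By Lemma (2.1) we can make
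all signs positive by adding one linear form, provided that
$(Q_1^\vee,\dots,Q_J^\vee):W^\perp\to\F_2^J$ is surjective.

Let $I$ be a non-empty set of indices, and let $b$ lie in the radical of
$\sum_{j\in I}Q_j^\vee$ on $W^\perp$. The polar form of $Q_j$ is
$\Tr(x^2(c_j^{-6}z^4+c_j^{-3}z))$. So Lemma (2.1) shows that for $\beta=b^2$ and
some $y\in W$ there is a solution of
\[
c_j^{-6}z_j^4+c_j^{-3}z_j=\beta\quad(j\in I),\qquad\sum_{j\in I}z_j=y .
\]
Fix $y$ and view this as a system in the unknowns $z_j$ and $\beta$. Its Jacobian
determinant is the constant $\prod_Ic_j^{-3}\cdot\sum_Ic_j^3$, which is non-zero by
\eqref{ind}. All solutions are therefore isolated, and by B\'ezout's theorem there
are at most $4^J$ of them. As $\#W\le4^J$, the radical has dimension at most $4J$.
The rank is thus at least $m-2J-4J\ge2J$, and Lemma (2.2) iii) applies.
\end{pf}

A single substitution now raises $h$ for all the words of a subcode at once.

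\begin{stm}{(3.2) Theorem.}
If $m\ge(h+3)2^r$, then $\mu(m,h)\ge r$.
\end{stm}
\begin{pf}
Take a minimum weight subcode $\D\subset\C_1$ of dimension $r$ and put $N=2^r-1$.
The $N$ forms $Q^\vee$, $Q\in\D-\{0\}$, are all defined on one space of dimension
at least $m-2N$. Since $(m-4N)/2^r\ge h-1$, Lemma (2.2) ii) gives a subspace $A$ of
dimension $h-1$ on which they all vanish. The linear map $Q\mapsto Q\circ F_A$
sends $\C_1$ into $\C_h$. For non-zero $Q\in\D$, Lemmas (2.3) and (2.1) give
\[
S(Q\circ F_A)=\sum_{\alpha\in A}S(Q+\Tr(\alpha x))=2^{h-1}S(Q).
\]
So $Q\circ F_A$ is extremal in $\C_h$.
\end{pf}

\sect{\S4. The construction of minimum weight subcodes for intermediate $h$.}
Theorem (3.2) stops near $h=m/2^r$ because it treats the forms $Q^\vee$ as
unrelated. To go further we replace $\C_1$ by forms with values in the fourth
roots of unity. Their duals have the polar forms $\Tr(xy/c^2)$, and for suitable
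$c$ these vanish on a common subspace of dimension close to $m/2$.

Lift the Gram matrix of $\Tr(xy)$ in some basis to a symmetric integer matrix
$(g_{ij})$, and put $\xi(x)=(\sqrt{-1})^{\sum g_{ij}x_ix_j}$, where the $x_i$ are
integer lifts of the coordinates of $x$. This is well defined. With
$G=\sum_x\xi(x)$ we have
\begin{equation}\label{xi}
\xi(x+y)=\xi(x)\xi(y)\psi(xy),\qquad\xi(x)^2=\psi(x),\qquad
\sum_{x\in\F_q}\xi(x)\psi(xy)=G\,\overline{\xi(y)} .
\end{equation}
The last two identities follow from the first, and Parseval's formula gives
$|G|=\sqrt q$. For a single curve, the use of such a function composed with $F_A$
and formula \eqref{sum} below are due to Ito, Takeuchi and Tsushima [I-T-T]. We
need a version which is linear in a parameter.

Let $D\subset\F_q$ be a subspace with basis $c_1,\dots,c_r$ and let
$\beta_1,\dots,\beta_r\in\F_q$. For $c=\sum\lambda_ic_i\in D$ we put
\begin{equation}\label{bc}
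b_c=\sum_i\lambda_i\beta_i+\sum_{i<j}\lambda_i\lambda_j\sqrt{c_ic_j},
\qquad\chi_c(x)=\xi(cx)\psi(b_cx).
\end{equation}
By \eqref{xi} the function $\chi_c$ is the product of the $\chi_{c_i}$ with
$\lambda_i=1$.

\begin{stm}{(4.1) Proposition.}
Let $A\supset D$ be a subspace of $\F_q$ of dimension $h$. Then
$\chi_c(F_A(x))=(-1)^{Q_c(x)}$ defines a linear map $c\mapsto Q_c$ from $D$ to
$\C_h$, and for $c\ne0$
\begin{equation}\label{sum}
S(Q_c)=2^h\sum_{x\in A^\perp}\chi_c(x)
=G\sum_{\alpha\in A}\overline{\xi((b_c+\alpha)/c)} .
\end{equation}
\end{stm}
\begin{pf}
On $A^\perp$ we have $\chi_c(x)^2=\psi(cx)=1$. So $Q_c$ is well defined, and it is
linear in $c$ by the product formula. Write $F_A=\sum_{i=0}^hf_ix^{2^i}$. The polar
form of $Q_c$ is $\Tr(c^2F_A(x)F_A(y))$. It differs from that of the word
$\sum_{i<j}\Tr(c^2f_if_jx^{2^i+2^j})\in\C_h$ by a form $\Tr(axy)$. Both are
alternating, so $a=0$. Hence $Q_c$ differs from this word by a linear form and lies
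in $\C_h$. Formula \eqref{sum} follows from Lemma (2.3) and \eqref{xi}.
\end{pf}

For even $m$ this gives a short proof of the bound which is known from the
Hermitian curve (cf.\ [G-S-X]).

\begin{stm}{(4.2) Corollary.}
If $m$ is even, then $\mu(m,h)\ge h$.
\end{stm}
\begin{pf}
Take $D=A$ inside $E=\F_{\sqrt q}$. Then $E=E^\perp\subset A^\perp$. On $E$ the
function $\xi(c_ix)$ is a character, so we can choose the $\beta_i$ such that all
$\chi_c$ equal $1$ on $E$. For $y\in E$ we then have
$\chi_c(x+y)=\chi_c(x)\psi(c^2xy)$. Thus for $c\ne0$ the sum of $\chi_c$ over any
coset of $E$ other than $E$ is zero, and $S(Q_c)=2^h\sqrt q=2^{m-M}$.
\end{pf}

For odd $m$ we take for $D$ a space of polynomials of low degree in a generator
of $\F_q$. These polynomials have to be in general position.

\begin{stm}{(4.3) Lemma.}
Let $r\ge2$ and $n=12r^3$. There exist an $r$-dimensional space
$P\subset\F_2[T]$ of polynomials of degree $<n$, and for each non-zero $p\in P$ a
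basis $p,e_{p,1},\dots,e_{p,r-1}$ of $P$, with the following properties.

\noindent i) The sum of the spaces $p^{-2}P$, $p\ne0$, in $\F_2(T)$ is direct.

\noindent ii) No non-empty sum of the functions $e_{p,i}e_{p,j}/p^2$
($p\ne0$, $i\le j$) is of the form $u^2+u$ with $u\in\overline{\F}_2(T)$.
\end{stm}
\begin{pf}
Choose $p_1,\dots,p_r$ of degree $<n$ uniformly and independently. Let
$p=\sum\lambda_ip_i$ with $\lambda\ne0$. Omit from $p_1,\dots,p_r$ the last $p_i$
with $\lambda_i=1$ and call the others $e_1,\dots,e_{r-1}$. Then
$p,e_1,\dots,e_{r-1}$ are again uniform and independent. We show that with positive
probability every such $p$ has a zero $z\in\overline{\F}_2$ with
\begin{equation}\label{jet}
f'(z)^2\ne f(z)\,p'(z)^2\qquad
\text{for every non-empty sum $f$ of the $e_ie_j$, $i\le j$.}
\end{equation}

Put $k=2r^2\ge8$ and $\rho=2^{-1+1/k}$. A non-zero polynomial with no simple
irreducible factor of degree $\ge k$ can be written as $uv^2w^3$, where $u$ is
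square-free with irreducible factors of degree $<k$. There are at most $2^j/j$
irreducible polynomials of degree $j$, and $2^{j/k}\le1+j/k$ for $j\le k$. So the sum
of $\rho^{\deg}$ over all these polynomials is at most
\[
\exp\Bigl(\sum_{j<k}2^{j/k}/j\Bigr)(1-2\rho^2)^{-1}(1-2\rho^3)^{-1}
\le4\exp(2+\log k)<30k .
\]
The probability that $p$ is zero or of this kind is therefore at most
$32k\,2^{-n/k}=64r^22^{-6r}$.

Otherwise fix $p$ and a simple zero $z$ of $p$ of degree $\ge k$ over $\F_2$. Write
$e_j=u_j^2+Tv_j^2$ with $u_j,v_j$ of degree $<n/2$. The values $U_j=u_j(z)^2$ and
$V_j=v_j(z)^2$ are independent and uniform on a set of at least $2^k$ elements, and
$e_j(z)=U_j+zV_j$, $e_j'(z)=V_j$. For a given sum $f$ the expression
$f'(z)^2+f(z)p'(z)^2$ is a polynomial of degree at most $4$ in the $U_j,V_j$. Its
quadratic part $f(z)p'(z)^2$ is non-zero. By the Schwartz-Zippel bound it vanishes
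with probability at most $4\cdot2^{-k}$. Summing over $\lambda$ and $f$ we find that
\eqref{jet} fails for some $p$ with probability at most
\[
2^r\bigl(64r^22^{-6r}+2^{r(r-1)/2+2-2r^2}\bigr)\le 1/4+1/8 .
\]

Fix a choice for which \eqref{jet} holds. Apply it to $f=e^2$, where $e$ is a
non-empty sum of the $e_j$. We get $p'(z)\ne0$ and $e(z)\ne0$. So the $p_i$ span a
space $P$ of dimension $r$, and $p$ is the only non-zero element of $P$ which
vanishes at $z$. Every non-zero element of $p^{-2}P$ thus has a pole at $z$, while
the other summands are regular there. This proves i).

For a suitable $p$, a sum as in ii) has the shape $f/p^2+g$, with $f$ as in
\eqref{jet} and $g$ regular at $z$. If it equals $u^2+u$, then $v=pu$ satisfies
$v^2+pv=f+gp^2$ and so is regular at $z$. This equation and its derivative give
$f(z)=v(z)^2$ and $f'(z)=v(z)p'(z)$, which contradicts \eqref{jet}.
\end{pf}

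\begin{stm}{(4.4) Theorem.}
If $m$ is odd, $2\le r\le h$ and $M\ge13r^32^r$, then $\mu(m,h)\ge r$.
\end{stm}
\begin{pf}
Take $n$ and $P$ from Lemma (4.3). Put $N=2^r-1$ and let $\Pi$ be the product of the
non-zero elements of $P$. Note that $m>26r^32^r>2nN$. We choose in turn $D$, the
$\beta_i$ and $A$.

\smallskip
\emph{The choice of $D$.} We use Weil's bound in the following form (see [M-M]). If
$\varphi\in\F_q(T)$ is not of the form $u^2+u$ in $\overline{\F}_2(T)$, then the sum
of $\psi(\varphi(t))$ over the $t\in\F_q$ which are not poles has absolute value at
most $2\deg(\varphi)\sqrt q$.

Let $\Omega$ be the set of $t$ with $\F_2(t)=\F_q$. It misses at most $2\sqrt q$
elements of $\F_q$ and contains no zero of $\Pi$. A sum $\varphi$ as in Lemma (4.3)
ii) has degree at most $2nN$, so that
$|\sum_{t\in\Omega}\psi(\varphi(t))|\le(4nN+2)\sqrt q\le2m\sqrt q$. There are
$N\binom r2<m/100$ functions $e_{p,i}e_{p,j}/p^2$. The number of $t\in\Omega$ at which
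all their values have trace zero is therefore at least
$2^{-m/100}q/2-2m\sqrt q$. This is positive since $m>800$. Fix such a $t$.

Evaluation at $t$ is injective on polynomials of degree $\le2nN$. Hence
$D=\{p(t):p\in P\}$ has dimension $r$, and by Lemma (4.3) i)
\begin{equation}\label{direct}
\text{the sum of the spaces $c^{-2}D$, $c\in D-\{0\}$, is direct.}
\end{equation}
For $c=p(t)\ne0$ let $H_c$ be the span of the $e_{p,i}(t)$. Then
$D=H_c\oplus\F_2c$, and the bilinear form $\Tr(xy/c^2)$ vanishes on $H_c$. In
particular $\alpha\mapsto\xi(\alpha/c)$ is a character of $H_c$.

\smallskip
\emph{The choice of the $\beta_i$.} As $m$ is odd we have $\xi(1)^2=-1$. The number
$G(1+\overline{\xi(1)})=2\sum_{\Tr(x)=0}\xi(x)$ is real, so it equals
$\epsilon\sqrt{2q}$ with $\epsilon=\pm1$. We claim that we can achieve, for all
non-zero $c\in D$,
\begin{equation}\label{beta}
\psi(b_c\alpha/c^2)=\xi(\alpha/c)\quad(\alpha\in H_c),\qquad
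\psi(b_c/c)=1,\qquad\xi(b_c/c)=\epsilon .
\end{equation}
Fix a basis $c_1,\dots,c_r$ of $D$ and suppose that $\beta_1,\dots,\beta_{i-1}$ have
been chosen. We treat the $c$ in $c_i+\langle c_1,\dots,c_{i-1}\rangle$. For these
$b_c$ is $\beta_i$ plus a known constant. The first two conditions prescribe the
linear form $\Tr(\beta_ix)$ on each $c^{-2}D$. By \eqref{direct} they hold precisely
for $\beta_i$ in a coset $\beta+V$ of a subspace $V$ of codimension at most $rN$.

For $\beta_i=\beta+v$ with $v\in V$ we have $\xi(b_c/c)=\pm(-1)^{\phi_c(v)}$, where the
sign does not depend on $v$ and $\phi_c$ is a quadratic form on $V$ with polar form
$\Tr(vv'/c^2)$. A non-empty sum of the elements $1/c\in c^{-2}D$ is non-zero by
\eqref{direct}. So the polar form of a non-empty sum of the $\phi_c$ is the restriction
to $V$ of a non-degenerate form on $\F_q$. Its rank is at least $m-2rN\ge2N$, and
Lemma (2.2) iii) lets us satisfy the third condition too.

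\smallskip
\emph{The choice of $A$.} Let $\pi$ be the minimal polynomial of $t$ and define
$\theta$ by $\theta^2\pi'(t)=1$. By Euler's identities $\Tr(\theta^2t^j)=0$ for
$0\le j\le m-2$. Hence all the forms $\Tr(xy/c^2)$ vanish on
\[
A_0=\{\theta\,\Pi(t)g(t):\ g\in\F_2[T],\ \deg g<(m-1)/2-nN\}.
\]
So the $N$ functions $\omega_c(\alpha)=\xi(\alpha/c)\psi(b_c\alpha/c^2)$ are characters
of $A_0$. Intersect their kernels with $(\sum_cc^{-2}D)^\perp$. Since
$n+r+1\le13r^3$, the resulting space has dimension at least
\[
(m-1)/2-(n+r+1)N\ge(m-1)/2-M=h-1 .
\]
Choose in it a subspace $A'$ of dimension $h-r$. We have $A'\cap D=0$, because
$\Tr(c\cdot c/c^2)=1$. So $A=D\oplus A'$ has dimension $h$.

Now fix $c\ne0$. The form $\Tr(xy/c^2)$ vanishes on the hyperplane $H_c\oplus A'$ of
$A$. Thus $\omega_c$ is a character of this hyperplane, and it is trivial on both
summands. For $\alpha\in H_c\oplus A'$ and $y=(b_c+\alpha)/c$ we obtain from
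\eqref{xi} and \eqref{beta} that $\xi(y)=\epsilon$. It follows that $\psi(y)=1$ and
$\xi(y+1)=\epsilon\,\xi(1)$. Formula \eqref{sum} now gives
\[
S(Q_c)=2^{h-1}\epsilon\,G(1+\overline{\xi(1)})=2^{h-1}\sqrt{2q}=2^{m-M}.
\]
So $Q_c$ is extremal for every non-zero $c\in D$.
\end{pf}

\sect{\S5. The construction of minimum weight subcodes for large $h$.}
In this section $m=2e-1$ is odd, so that $M=e-h$. The automorphism
$\sigma(x)=x^{2^e}$ of $\F_q$ satisfies $\sigma^2(x)=x^2$. The next proposition
expresses in terms of codes the passage from the Suzuki curve to its quotient by a
$2$-group of automorphisms, for which see [G-K-T] and [B-M-X-Y]. We give a direct
proof.

\begin{stm}{(5.1) Proposition.}
Let $K$ and $D$ be subspaces of $\F_q$ with $\dim K\ge M$ and
$\Tr(c\,u\,\sigma(u))=0$ for all $c\in D$, $u\in K$. Then $\mu(m,h)\ge\dim D$.
\end{stm}
\begin{pf}
We may assume that $\dim K=M$. Choose a basis $u_1,\dots,u_M$ of $K$ and linearized
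polynomials $\ell_i$ over $\F_q$ with $\ell_i(u_j)=\delta_{ij}$. Put
$L(x)=\prod_{u\in K}(x+u)$. For $c\in D$ and $u\in K$ consider the polynomials
\[
f(x)=(cx)^{2^{e-1}}(x^q+x),\qquad
p_u(x)=\sum_{i=0}^{m-1}\bigl((cu)^{2^{e-1}}x\bigr)^{2^i}.
\]
They satisfy $f(x+u)+f(x)=p_u^2+p_u$. The bilinear form $p_u(v)=\Tr(cu\sigma(v))$ is
alternating on $K$, hence symmetric. It follows that
\[
p=\sum_i\ell_i\,p_{u_i}+\sum_{i<j}p_{u_i}(u_j)\,\ell_i\ell_j
\]
satisfies $p(x+u_k)+p(x)=p_{u_k}(x)$ for all $k$. So $f+p^2+p$ is invariant under
translation by $K$, and equals $g(L(x))$ for a unique $g\in\F_q[x]$. The function
$Q_c=\Tr(g(x))$ is linear in $c$. It vanishes on $U=L(\F_q)$, which has codimension
$M$.

Let $c\ne0$. All exponents in $g(L(x))$ have one or two binary digits equal to $1$.
By removing leading terms one at a time we see that the same holds for $g$. Modulo
polynomials $v^2+v$, a polynomial without constant term is congruent to a unique
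polynomial with only odd exponents, its \emph{reduction}. Let $g_0$ be the reduction
of $g$. Its exponents are $1$ or of the form $2^j+1$. The reduction of $g_0(L(x))$ is
that of $f$, which has degree $2^e+1$. So $g_0$ is not linear, say of degree $2^j+1$.
As $L$ is separable of degree $2^M$, the reduction of $g_0(L(x))$ has degree
$2^{j+M}+1$. Hence $j=h$ and $Q_c=\Tr(g_0(x))\in\C_h$.

By \eqref{minrank} the radical of $Q_c$ has dimension at most $m-2M$. The orthogonal
space of $U$ for the polar form therefore has dimension at most $m-M$, and so equals
$U$. Thus $(-1)^{Q_c}$ sums to zero on every coset of $U$ other than $U$, and
$S(Q_c)=\#U=2^{m-M}$.
\end{pf}

The elements $u\sigma(u)$, $u\in K$, span a space of dimension at most $M(M+1)/2$
when $\dim K=M$, so we recover \eqref{old}. One can also choose $D$ first.

\begin{stm}{(5.2) Corollary.}
Let $m$ be odd.

\noindent i) If $m\ge(r+1)M+r$, then $\mu(m,h)\ge r$. In particular
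$\mu(m,h)\ge1$.

\noindent ii) If $h\ge2$, then $\mu(m,h)\ge2$.
\end{stm}
\begin{pf}
For i) apply Lemma (2.2) ii) to the forms $\Tr(cu\sigma(u))$, where $c$ runs through a
basis of any $r$-dimensional $D$.

For ii) note that two alternating forms on a space of dimension $2n+1$ vanish on a
common subspace of dimension $n+1$. Indeed, take $v\ne0$ in the radical of the first.
For $n>0$ apply induction to a subspace of dimension $2n-1$ which does not contain $v$
and is orthogonal to $v$ for the second form, and then adjoin $v$. Hence two quadratic
forms on $\F_q$ are linear on a common subspace of dimension $(m+1)/2$. They vanish on
a subspace of dimension $(m-3)/2\ge M$.
\end{pf}

We now look for a pair with $\dim K$ close to $m/2$ and $\dim D$ proportional to $m$.
Fiz Pontiveros [F] used Rokhlin's lemma to find sets $X\subset\mathbb Z/p$ of density
close to $1/2$ for which $X+\lambda X$ misses a positive proportion of the group.
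Proposition (5.4) is an analogue for subspaces, with orthogonality in place of
disjointness. The use of many scales is inspired by the tiling arguments of [O-W]. Our
scales come from boxes of exponents in $\mathbb Z[\sqrt2]$, which have small sums of
dilates (cf.\ [K-P]). For subspaces $X,Y\subset\F_q$ we write $XY$ for the span of all
products $xy$.

\begin{stm}{(5.3) Lemma.}
There are subspaces $1\in P_0\subset P_1\subset\cdots$ of $\F_q$, with $\dim P_0\le9$
and $P_i=\F_q$ for large $i$, such that

\noindent i) $P_iP_i$, $\sigma(P_i)$ and $\sigma^{-1}(P_i)$ lie in $P_{i+1}$;

\noindent ii) $P_{i+1}$ lies in a sum of $16$ spaces $zP_i$ with $z\in P_{i+1}$.
\end{stm}
\begin{pf}
Let $t$ generate $\F_q^*$ and put $[a,b]_i=(t^a\sigma(t)^b)^{2^{-i}}$. Let $P_i$ be
the span of the $[a,b]_i$ with $|a|,|b|\le4^i$. We have $[a,b]_i=[2a,2b]_{i+1}$, and
$\sigma$ and $\sigma^{-1}$ send this element to $[4b,2a]_{i+1}$ and $[2b,a]_{i+1}$.
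This gives i). Every integer $a$ with $|a|\le4^{i+1}$ can be written as $a_0+2a'$ with
$|a'|\le4^i$ and $a_0\in\{\pm2\cdot4^i,\pm(2\cdot4^i-1)\}$. This gives ii). The other
assertions are clear.
\end{pf}

\begin{stm}{(5.4) Proposition.}
Let $k\ge3$ be an integer, put $\delta=2^{-2^{12k}}$ and suppose that $\delta m\ge1$.
Then there are subspaces $K,D\subset\F_q$ with
\[
\dim K\ge m/2-m/k,\qquad\dim D\ge\delta m,
\]
such that $\Tr(c\,x\,\sigma(y))=0$ for all $c\in D$ and $x,y\in K$.
\end{stm}
\begin{pf}
Call a subspace $X\subset\F_q$ \emph{$i$-admissible} if
\[
\Tr(p\,x\,\sigma^j(y))=0\qquad\text{for all } p\in P_i,\ x,y\in X,\ |j|<k .
\]
Let $g(i)$ be the largest dimension of such a subspace. The function $g$ is
non-increasing. By Lemma (5.3) i) we have $P_iP_i\sigma^j(P_i)\subset P_{i+k}$ for
$|j|<k$, and so
\begin{equation}\label{adm}
\text{if $X$ is $(i+k)$-admissible, then $P_iX$ is $i$-admissible.}
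\end{equation}

\emph{The choice of a scale.} Put $n=8k^216^{2k}$. We have
$128k^216^{4kn}\delta\le1$, because the binary logarithm of $128k^216^{4kn}$ is at most
$129k^32^{8k}\le2^{12k}$. Let $i_0$ be the largest index with
$\dim P_{i_0}\le16\delta m$. By Lemma (5.3) ii) we have $\dim P_{i_0}>\delta m$. Since
$0\le g\le m$, one of the indices $i=i_0+4k\nu$, $0\le\nu<n$, satisfies
\[
\gamma:=g(i)-g(i+4k)\le m/n .
\]
For this $i$ we also have $\dim P_{i+k}\le16^{4kn}\dim P_{i_0}\le m/(8k^2)$. Hence
\begin{equation}\label{err}
4k\,(16^{2k}\gamma+\dim P_{i+k})\le m/k .
\end{equation}

Let $X$ be $(i+4k)$-admissible of dimension $g(i+4k)$. We put
\[
D=P_i,\qquad K=X+\sigma(X)+\dots+\sigma^{k-2}(X).
\]
For $c\in D$, $x,y\in X$ and $0\le a,b\le k-2$ we have
\[
\Tr(c\,\sigma^a(x)\sigma^{b+1}(y))=\Tr(\sigma^{-a}(c)\,x\,\sigma^{b+1-a}(y))=0 .
\]
So it only remains to estimate $\dim K$. Write
$s_\nu=\dim(X+\sigma(X)+\dots+\sigma^{\nu-1}(X))$ and $s_0=0$.

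\smallskip
\emph{A lower bound for $s_1+s_{2k-1}$.} Let $X'\supset X$ be an $(i+k)$-admissible
space which is maximal under inclusion. By \eqref{adm} both $P_iX'$ and $P_{i+3k}X$ are
$i$-admissible. Each therefore contains $X$ with codimension at most $\gamma$. By
repeated use of Lemma (5.3), the space $P_{i+2k}$ lies in a sum of $16^{2k}$ spaces
$zP_i$ with $z\in P_{i+2k+1}\subset P_{i+3k}$. Each $zP_iX'$ has dimension at most
$\gamma$ modulo $zX\subset P_{i+3k}X$. We conclude that
$\dim(P_{i+2k}X'/X)\le(16^{2k}+1)\gamma$. The space
$Y=\sum_{|j|<k}\sigma^j(P_{i+2k}X')$ thus satisfies
\begin{equation}\label{Y}
\dim Y\le s_{2k-1}+(2k-1)(16^{2k}+1)\gamma .
\end{equation}

Let $x\in Y^\perp$. For $y\in X'$, $p\in P_{i+k}$ and $|j|<k$, both $p\,\sigma^j(y)$ and
$\sigma^{-j}(py)$ lie in $Y$. Hence $\Tr(px\sigma^j(y))=\Tr(py\sigma^j(x))=0$. If $x$ is
also a zero of all the quadratic forms $\Tr(px\sigma^j(x))$, then $X'+\F_2x$ is
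$(i+k)$-admissible, and $x\in X'$ by maximality. It suffices here to let $p$ run through
a basis of $P_{i+k}$. Lemma (2.2) i), applied to a complement of $X'\cap Y^\perp$ in
$Y^\perp$, gives
\begin{equation}\label{Yperp}
\dim Y^\perp\le s_1+\gamma+2(2k-1)\dim P_{i+k}.
\end{equation}
Adding \eqref{Y} and \eqref{Yperp} and using \eqref{err} we find
$s_1+s_{2k-1}\ge m-m/k$.

\smallskip
\emph{Concavity.} The difference $s_{\nu+1}-s_\nu$ is the codimension in $X$ of
$X\cap(\sigma(X)+\dots+\sigma^\nu(X))$, so it is non-increasing in $\nu$. Consequently
$2s_k\ge s_1+s_{2k-1}$ and
\[
\dim K=s_{k-1}\ge(1-1/k)\,s_k\ge(1-1/k)^2\,m/2\ge m/2-m/k .
\]
This completes the proof.
\end{pf}

\begin{stm}{(5.5) Theorem.}
Let $m$ be odd and $k=\lceil m/h\rceil$. Then $\mu(m,h)\ge2^{-2^{12k}}m$.
\end{stm}
\begin{pf}
If the right-hand side is less than $1$, use Corollary (5.2) i). Otherwise Proposition
(5.4) gives $\dim K\ge m/2-h$. Since $\dim K$ is an integer it is at least $M$, and
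Proposition (5.1) applies.
\end{pf}

By Corollary (4.2) the same bound holds for even $m$, so \eqref{B} is proved. The words
obtained here vanish on a fixed subspace of codimension $M$. They therefore have the
shape $\sum_{i=1}^M\Tr(a_ix)\Tr(b_ix)$ with fixed $a_i$, as in [G-V1]. The gain over
\eqref{old} comes from the choice of the $a_i$.

\sect{\S6. Generalized Hamming weights and curves with many points.}
For large $m$ the three constructions together cover all values of $h$.

\begin{stm}{(6.1) Theorem.}
Let $r\ge1$. Suppose that $m$ is even and $m\ge(r+2)2^r$, or that $m$ is odd and
$m\ge20r^42^r$. Then for every $h$ with $0<h<m/2$ the code $\C_h$ has a minimum weight
subcode of dimension $r$, and
\[
d_r(\C_h)=(2^r-1)\bigl(2^{m-r}-2^{\lfloor m/2\rfloor+h-r}\bigr).
\]
For $r=2$ and $h\ge2$ this holds without any condition on $m$.
\end{stm}
\begin{pf}
By Proposition (1.1) it is enough to show that $\mu(m,h)\ge r$. If $h<r$, use Theorem
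(3.2). If $h\ge r$ and $m$ is even, use Corollary (4.2). Now let $h\ge r$ and let $m$ be
odd. By Corollary (5.2) i) we may assume that $r\ge2$. If $M\ge13r^32^r$, use Theorem
(4.4). Otherwise
\[
(r+1)M+r<\tfrac32r\cdot13r^32^r<m,
\]
and Corollary (5.2) i) applies. The last assertion follows from Corollaries (4.2) and
(5.2) ii).
\end{pf}

Taking $r=\lfloor\log_2m-4\log_2\log_2m-5\rfloor$ when this is positive, we get for all
$m$ and $h$
\begin{equation}\label{log}
\mu(m,h)>\log_2m-4\log_2\log_2m-6 .
\end{equation}
The codes $\C_1$ and $\C_2$ are the duals $BCH(2)^\perp$ and $BCH(3)^\perp$ of the $2$-
and $3$-error correcting BCH codes of length $2^m-1$. For them Theorem (3.2) gives a
better range.

\begin{stm}{(6.2) Corollary.}
We have
\begin{align*}
d_r(BCH(2)^\perp)&=(2^r-1)\bigl(2^{m-r}-2^{\lfloor m/2\rfloor+1-r}\bigr)
&&\text{for } m\ge4\cdot2^r,\\
d_r(BCH(3)^\perp)&=(2^r-1)\bigl(2^{m-r}-2^{\lfloor m/2\rfloor+2-r}\bigr)
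&&\text{for } m\ge5\cdot2^r.
\end{align*}
\end{stm}

Proposition (1.1) also turns our subcodes into curves.

\begin{stm}{(6.3) Corollary.}
Let $0<h<m/2$ and $r\ge1$. Suppose that $m$ and $r$ are as in Theorem (6.1), or that
$m\ge(h+3)2^r$, or that $r\le2^{-2^{12\lceil m/h\rceil}}m$. Then there is a curve over
$\F_q$ of genus $g=(2^r-1)2^{h-1}$ whose number of rational points is
\[
q+1+2g\sqrt q\quad\text{for even } m,\qquad q+1+g\sqrt{2q}\quad\text{for odd } m .
\]
For even $m$ it attains the Hasse-Weil bound.
\end{stm}

\noindent{\bfseries(6.4) Example.} Take $m=41$ and $h=2$. The only proper subfield of
$\F_q$ is $\F_2$, and $M=19$, so the right-hand side of \eqref{old} is negative. We find
$d_3(BCH(3)^\perp)=7(2^{38}-2^{19})$ and a curve of genus $14$ with
$2^{41}+1+7\cdot2^{22}$ points.

\medskip
\noindent{\bfseries(6.5) Remark.} For $h\ge\varepsilon m$ the order of magnitude of
$\mu(m,h)$ is now known, though our constant $\delta$ is very small. For $h=o(m)$ we
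have no upper bound which matches \eqref{log}. The code $\C_1$ has fewer than $2^{2mr}$
subcodes of dimension $r$, and at most about a quarter of its words have minimum weight.
If these words were placed at random, then $\mu(m,1)$ would be $(1+o(1))\log_2m$. This
suggests that the leading term of \eqref{log} cannot be improved uniformly in $m$ and
$h$, but it is only a heuristic. We also do not know whether $\mu(m,h)\ge ch$ holds for
odd $m$ with an absolute constant $c>0$.

\sect{References.}
\begin{list}{}{\leftmargin=2.3cm\labelwidth=2.1cm\labelsep=0.2cm\itemsep=0pt
\renewcommand{\makelabel}[1]{[#1]\hfil}}
\item[B-M-X-Y] Bassa, A., Ma, L., Xing, C. \& Yeo, S.L.: Towards a characterization of
subfields of the Deligne-Lusztig function fields, {\slshape J. Combin. Theory A}
{\bfseries120} (2013), pp.~1351--1371.
\item[C] Chung, H.: The second generalized Hamming weight of double-error correcting
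binary BCH codes and their dual codes, in: {\slshape AAECC-9}, Lecture Notes in Comput.
Sci. {\bfseries539}, Springer, 1991.
\item[D-S-V] Duursma, I., Stichtenoth, H. \& Voss, C.: Generalized Hamming weights for
duals of BCH codes, and maximal algebraic function fields, in: {\slshape Arithmetic,
geometry and coding theory (Luminy, 1993)}, de Gruyter, 1996, pp.~53--65.
\item[F] Fiz Pontiveros, G.: Sums of dilates in $\mathbb Z_p$, arXiv:1203.2659.
\item[G-S-X] Garcia, A., Stichtenoth, H. \& Xing, C.: On subfields of the Hermitian
function field, {\slshape Compositio Math.} {\bfseries120} (2000), pp.~137--170.
\item[G-V1] van der Geer, G. \& van der Vlugt, M.: Quadratic forms, generalized Hamming
weights of codes and curves with many points, arXiv:alg-geom/9412011.
\item[G-V2] van der Geer, G. \& van der Vlugt, M.: Fibre products of Artin-Schreier
curves and generalized Hamming weights of codes, {\slshape J. Combin. Theory A}
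{\bfseries70} (1995), pp.~337--348.
\item[G-V3] van der Geer, G. \& van der Vlugt, M.: The second generalized Hamming weight
of the dual codes of double-error correcting binary BCH-codes, {\slshape Bull. London
Math. Soc.} {\bfseries27} (1995), pp.~82--86.
\item[G-K-T] Giulietti, M., Korchm\'aros, G. \& Torres, F.: Quotient curves of the Suzuki
curve, {\slshape Acta Arith.} {\bfseries122} (2006), pp.~245--274.
\item[G-\"O] G\"uneri, C. \& \"Ozbudak, F.: Improvements on generalized Hamming weights of
some trace codes, {\slshape Des. Codes Cryptogr.} {\bfseries39} (2006), pp.~215--231.
\item[I-T-T] Ito, T., Takeuchi, D. \& Tsushima, T.: Factorization of additive polynomials
and van der Geer--van der Vlugt curves in characteristic $2$, arXiv:2605.16729.
\item[K-P] Krachun, D. \& Petrov, F.: On the size of $A+\lambda A$ for algebraic
$\lambda$, arXiv:2010.00119.
\item[L-N] Lidl, R. \& Niederreiter, H.: {\slshape Finite fields}, Encycl. Math. Appl.
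{\bfseries20}, Addison-Wesley, 1983.
\item[M-M] Moreno, C.J. \& Moreno, O.: Exponential sums and Goppa codes I,
{\slshape Proc. Amer. Math. Soc.} {\bfseries111} (1991), pp.~523--531.
\item[O-W] Ornstein, D. \& Weiss, B.: Entropy and isomorphism theorems for actions of
amenable groups, {\slshape J. Analyse Math.} {\bfseries48} (1987), pp.~1--141.
\item[S-V] Stichtenoth, H. \& Voss, C.: Generalized Hamming weights of trace codes,
{\slshape IEEE Trans. Inform. Theory} {\bfseries40} (1994), pp.~554--558.
\end{list}

\end{document}
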